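\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}

\newenvironment{pf}
{\medskip\noindent {\it Proof --- \ }}
{\hfill\nobreak $\Box$ \par\bigbreak}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\Zpb}{\overline{\Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathfrak{X}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tr}{\operatorname{trace}}
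\newcommand{\rhob}{{\bar\rho}}
\newcommand{\arb}{\mathrm{Ad}'(\rhob)}
\newcommand{\ps}{\par\smallskip}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\title{On the number of modular points in deformation spaces of unitary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Let $E$ be a CM field with maximal totally real subfield $F$, let $d=[F:\Q]$, and let $q$ be a power of an odd prime $p$. Consider an absolutely irreducible continuous representation
$$\rhob:\G_{E,S}\longrightarrow \GL_3(\F_q)$$
of the absolute Galois group of $E$, unramified outside a finite set $S$, whose dual is isomorphic to its conjugate under $\Gal(E/F)$. The $p$-adic lifts of $\rhob$ with the same symmetry form a rigid analytic space $\cX$, of expected dimension $6d$. Countably many of its points, the \emph{modular} ones, come from cohomological cuspidal automorphic representations of $\GL_3(\AAA_E)$ which are unramified above $p$.

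\medskip
\noindent{\bf Question:} How large is the Zariski-closure of the modular points?
\medskip

For two-dimensional representations of $\G_\Q$, Gouv\^ea and Mazur \cite{gm} answered the analogous question in the unobstructed case. They used the two Coleman families through a modular point to build the \emph{infinite fern}, and B\"ockle \cite{boeckle} extended their density theorem to many obstructed cases. In dimension three the answer is the following.

\bigskip
{\bf Theorem A:} {\it Assume that no place of $F$ above $p$ ramifies in $E$. Then every irreducible component of the Zariski-closure of the modular points in $\cX$ has dimension at least $6d$.

If moreover $\rhob$ is unobstructed and has a modular lift, the modular points are Zariski-dense in $\cX$.}
\bigskip

When $p$ is totally split in $E$, this is the main theorem of Chenevier \cite[Thm.~A]{fern}. He proves it by adding up the tangent spaces of the leaves of a fern. This requires eigenvarieties, their \'etaleness over weight space at non-critical points, and a theorem on trianguline deformations of $(\varphi,\Gamma)$-modules. Hellmann, Margerin and Schraen \cite{hms} carried the method to arbitrary rank under Taylor--Wiles hypotheses, and Hernandez and Schraen \cite{hs} removed those hypotheses for $p$ unramified in $F$. In all three papers the places of $F$ above $p$ split in $E$.

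We give here a short proof of Theorem A which uses no eigenvariety, no $p$-adic Hodge theory and no patching. We simply count. Fix a modular point $x_0$ and a level in which it appears. Let $\cX_k$ be the finite set of modular points of that level and of weight at most $k$ (see \S\ref{twocounts}).

\bigskip
{\bf Theorem B:} {\it An analytic function on $\cX$ which is nonzero at $x_0$ is nonzero at $\gg k^{6d}$ points of $\cX_k$.}

\medskip
{\bf Theorem C:} {\it A closed analytic subspace of $\cX$ of dimension less than $6d$ contains $\ll k^{6d-\frac{1}{6d}}\log k$ points of $\cX_k$.}
\bigskip

The dimension bound follows in a few lines. The exponent in Theorem B arises as $9d-3d$. The automorphic forms on a definite unitary group which are polynomial of degree at most $k$ make up a space of dimension about $k^{9d}$, and each modular point accounts for $\ll k^{3d}$ of these dimensions. A congruence shows that the given function acts on this space with rank $\gg k^{9d}$.

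Theorem C comes from the product formula. We form a square matrix of Hecke eigenvalues, with one column for each eigensystem. If $N$ of the columns come from points of a subspace of dimension $\delta$, the determinant has $p$-adic valuation $\gg N^{1+1/\delta}$. On the other hand, after clearing denominators its square is an integer with $\ll k^{6d+1}\log k$ digits. For this we need a nonzero determinant made of small Hecke operators. It is provided by a kind of Sturm bound, which we state loosely for now (see Theorem \ref{sturm}).

\bigskip
{\bf Theorem D:} {\it The cuspidal eigensystems of bounded level and weight at most $k$ are linearly independent on the Hecke operators of norm $\ll k^{30d}$.}
\bigskip

Besides the existence of the Galois representations, the substantial results that we quote are Rogawski's base change for $\U(3)$, Clozel's rationality theorem, and the analytic continuation and functional equation of Rankin--Selberg $L$-functions.

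Each of the three arguments has a model. The determinant estimate is the method of Bombieri and Pila \cite{bp}, in the $p$-adic form due to Heath-Brown \cite{hb}. The proof of Theorem D is the Rankin--Selberg argument of Duke and Kowalski \cite{dk} and of Brumley \cite{brumley}. The congruence behind Theorem B is multiplication by a Hasse invariant, used as by Scholze \cite{scholze} and Pan \cite{pan}. That classical points stay inside one affinoid goes back to Calegari and Emerton \cite{ce}, who also study the index of Hecke algebras in large weight, and we treat this point as Pan does. Finally, lower bounds for the dimension of mod $p$ Hecke algebras for $\GL_2$ have been obtained from a different count by the nilpotence method of Bella\"iche and Medvedovsky \cite{med}; see also \cite{truong}. We know of no earlier proof of Zariski-density of modular points that combines these ideas.

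\section{Galois representations and automorphic forms of type $\U(3)$}

We fix embeddings $\Qb\subset\C$ and $\Qb\subset\Qpb$. We write $\OO=\Z_q\subset\Zpb$ for the Witt vectors of $\F_q$, and $\Q_q=\OO[1/p]$. The set $S$ is stable under a complex conjugation $c$, and contains the places above $p$ and those ramified over $F$. We also view it as a set of places of $F$. The letter $w$ denotes a finite place of $E$ and $\Nm w$ its norm. \emph{We assume throughout that $E/F$ is unramified above $p$.} Estimates written with $\ll$ or $\gg$ are meant for large $k$, with constants depending only on data fixed independently of $k$.

\subsection{The deformation space}\label{defo}
A three-dimensional representation $\rho$ of $\G_{E,S}$ is \emph{of type $\U(3)$} if $\rho^*\simeq\rho^c$. Let $R$ be the universal ring for deformations of type $\U(3)$ of $\rhob$. It is a quotient of Mazur's ring \cite{mazur}. Let $\rho^u$ be the universal deformation and $\cX$ the rigid generic fiber of $R$. By a point $x$ of $\cX$ we mean a $\Qpb$-point, that is, the class of a continuous representation $\rho_x:\G_{E,S}\to\GL_3(\Qpb)$ of type $\U(3)$ with reduction $\rhob$.

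Let $\HH_\Z$ be the polynomial ring over $\Z$ in symbols $t_{w,i}$, for $w\notin S$ and $1\le i\le 3$, and set $\HH=\HH_\Z\otimes\OO$. Define $\HH\to R$ by
$$t_{w,i}\longmapsto \tr\Lambda^i\rho^u(\Frob_w),$$
and let $\gm\subset\HH$ be the inverse image of the maximal ideal. The ring $R$ is topologically generated by traces \cite[\S1.8]{mazur}, so $\HH$ has dense image by Cebotarev's theorem. Hence there are $z_1,\dots,z_s\in\gm$ such that $X_j\mapsto z_j$ defines a surjection
$$\OO[[X_1,\dots,X_s]]\longrightarrow R.$$
This makes $\cX$ a closed subspace of the open unit polydisc of dimension $s$. A point $x$ gives a homomorphism $\lambda_x:\HH\to\Zpb$, and its coordinates are the $\lambda_x(z_j)$. By Kiehl's theorems \cite{kiehl}, every analytic function on $\cX$ is the restriction of a power series converging on the open polydisc, and every closed analytic subset of $\cX$ is the common zero locus of such functions.

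\ps
We recall the meaning of ``unobstructed'' and its standard consequence (compare \cite[\S2]{cht}). Let $\rho$ be a deformation of type $\U(3)$ over an artinian ring $A$. By Schur's lemma, the matrix $J\in\GL_3(A)$ with $\rho(cgc)=J\,{}^t\!\rho(g)^{-1}J^{-1}$ is unique up to scalars, and ${}^t\!J=\epsilon J$ with $\epsilon^2=1$. Taking determinants gives $\epsilon^3=1$, so $J$ is symmetric. Thus $c\mapsto Jc$ extends $\rho$ to a homomorphism $\G_{F,S}\to\GL_3(A)\rtimes\Gal(E/F)$, where $c$ acts on $\GL_3$ by $g\mapsto{}^tg^{-1}$. Fix such an extension $\bar r$ of $\rhob$, and let $\arb$ be $M_3(\F_q)$ with the adjoint action of $\bar r$. One calls $\rhob$ \emph{unobstructed} if $H^2(\G_{F,S},\arb)=0$.

\begin{prop}\label{unobs}
If $\rhob$ is unobstructed, $\cX$ is an open unit polydisc of dimension $6d$.
\end{prop}

\begin{pf}
Two extensions of $\rho$ lifting $\bar r$ have matrices $J$ which differ by a scalar in $1+\gm_A$. As $p$ is odd this scalar is a square, so the extensions are conjugate by a scalar in $1+\gm_A$. Therefore $R$ is also the deformation ring of $\bar r$, and it is a power series ring over $\OO$ in $\dim H^1(\G_{F,S},\arb)$ variables. Each complex conjugation acts on $\arb$ by $Y\mapsto -J\,{}^tYJ^{-1}$ for some symmetric $J$, so its $(-1)$-eigenspace has dimension $6$. This eigenspace contains the scalars, which are the only $\G_E$-invariants, so $H^0=0$. Tate's Euler characteristic formula now gives $\dim H^1=6d$.
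\end{pf}

\subsection{Modular points}
Let $\Pi$ be a cuspidal automorphic representation of $\GL_3(\AAA_E)$, and write $\alpha_w(\Pi)$ for its Satake parameter at an unramified place, an unordered triple of complex numbers. Consider the condition
\begin{itemize}
\item[(P)] $\Pi^\vee\simeq\Pi^c$, $\Pi$ is cohomological, and $\Pi_w$ is unramified if $w\notin S$ or $w\,|\,p$.
\end{itemize}
Such a $\Pi$ is unitary. It has a semisimple representation $\rho_\Pi:\G_{E,S}\to\GL_3(\Qpb)$ of type $\U(3)$, for which $\Frob_w$ has eigenvalues $\alpha_w(\Pi)$ when $w\notin S$. At every $w\nmid p$, the representations $\rho_\Pi$ and $\Pi_w$ match under the local Langlands correspondence, up to semisimplification \cite{br,shin,ch}. A point $x$ of $\cX$ is \emph{modular} if $\rho_x\simeq\rho_\Pi$ for some $\Pi$ satisfying (P).

The conductors of these $\Pi$ are bounded. Indeed, at $w\in S$ prime to $p$, wild inertia has pro-order prime to $p$, so $\rho_x$ and $\rhob$ have the same Swan conductor. The conductor exponent of $\Pi_w$ exceeds it by at most $3$. We fix an ideal $\mathfrak f$ divisible by all these conductors.

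\subsection{Polynomial automorphic forms}\label{forms}
Let $U$ be the group scheme over $\Z$ given by
$$U(A)=\{g\in M_3(\OO_E\otimes A),\ {}^t\bar g\,g=1\}.$$
Its generic fiber has dimension $9d$, and $U(\R)$ is a product of $d$ compact unitary groups. A \emph{level} is an open subgroup $K=\prod_vK_v$ of $U(\widehat\Z)$, the product being over the finite places of $F$, such that $K_v$ is the full (hyperspecial) group of integral points when $v\notin S$ or $v\,|\,p$. Fix one. The set $U(\Q)\backslash U(\AAA_f)/K$ is finite; let $g_1,\dots,g_h$ be representatives.

Choose a $\Z$-basis of $M_3(\OO_E)$. Let $P_{k,\Z}\subset\Q[U]$ consist of the restrictions to $U$ of the integral polynomials of degree at most $k$ in the resulting coordinates, and set $P_k=P_{k,\Z}\otimes\Q$. The group $U$ acts on $P_k$ by $(\gamma Q)(y)=Q(\gamma^{-1}y)$. Following Gross \cite{gross}, consider the finite dimensional $\Q$-vector space
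$$M_k=\{\phi:U(\AAA_f)/K\to P_k,\ \ \phi(\gamma g)=\gamma\,\phi(g)\ \ \forall\gamma\in U(\Q)\}.$$
Sending $\phi$ to the function $(g_\infty,g)\mapsto\phi(g)(g_\infty)$ identifies $M_k\otimes\C$ with a space of automorphic forms. By the Peter--Weyl theorem,
\begin{equation}\label{decomp}
P_k\otimes\C=\bigoplus_{V\in\mathcal V_k}V^\vee\otimes V,\qquad
M_k\otimes\C=\bigoplus_{\pi,\ \pi_\infty\in\mathcal V_k}(\pi_\infty\otimes\pi_f^K)^{m(\pi)}.
\end{equation}
Here $\pi$ runs over automorphic representations of $U$, with multiplicity $m(\pi)$, and $\mathcal V_k$ is a set of irreducible representations of $U(\R)$. Every irreducible representation lies in $\mathcal V_k$ for large $k$. The highest weight of any $V\in\mathcal V_k$ has its $3d$ entries in $[-k,k]$. With Weyl's dimension formula this gives
\begin{equation}\label{weyl}
|\mathcal V_k|\ll k^{3d},\qquad \dim V\ll k^{3d}\quad(V\in\mathcal V_k).
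\end{equation}

We let $\HH_\Z$ act on $M_k$ as follows. Let $w\notin S$ lie above the place $v$ of $F$, let $\varpi_w$ be a uniformizer, and write $[a]$ for the Hecke operator of $K_vaK_v$.
\begin{itemize}
\item If $v$ splits, the local group is $\GL_3(E_w)$. We set $t_{w,i}=(\Nm w)^{-i(3-i)/2}[a_i]$, where $a_i$ is diagonal with $i$ entries $\varpi_w$ and $3-i$ entries $1$.
\item If $v$ is inert, let $a=\mathrm{diag}(\varpi_w,1,\bar\varpi_w^{-1})$ in a Witt basis of $\OO_{E_w}^3$. We set $t_{w,1}=t_{w,2}=1+([a]-\Nm v+1)/\Nm w$ and $t_{w,3}=1$.
\end{itemize}
These are the usual Satake formulas: $t_{w,i}$ acts on $\pi_f^K$ by the $i$-th elementary symmetric function of the parameter at $w$ of the unramified base change of $\pi_v$. By \eqref{decomp}, $M_k\otimes\Qb$ is the direct sum of its eigenspaces. We call their characters $\lambda:\HH_\Z\to\Qb$ the \emph{eigensystems of $M_k$}, and we also view them as maps $\HH\to\Qpb$.

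Say that $\lambda$ is \emph{cuspidal} if there is a cuspidal automorphic representation $\Pi$ of $\GL_3(\AAA_E)$ such that, for all $w\notin S$, the $\lambda(t_{w,i})$ are the elementary symmetric functions of $\alpha_w(\Pi)$. By strong multiplicity one \cite{js}, $\lambda$ and $\Pi=\Pi_\lambda$ determine each other. Here is what we need from Rogawski's classification \cite[\S\S13.1--13.3 and \S14.6]{rog} and the attached Galois representations \cite{br}. An account is given in \cite[\S3]{bc}.

\begin{thm}[Rogawski, Blasius--Rogawski]\label{rogawski}
Let $\lambda$ be an eigensystem of $M_k$.
\begin{itemize}
\item[(i)] There is a continuous semisimple $\rho_\lambda:\G_{E,S}\to\GL_3(\Qpb)$ such that $\tr\Lambda^i\rho_\lambda(\Frob_w)=\lambda(t_{w,i})$ for all $w\notin S$ and all $i$. If $\rho_\lambda$ is irreducible, $\lambda$ is cuspidal.
\item[(ii)] If $\lambda$ is cuspidal, $\Pi_\lambda$ satisfies {\rm(P)}. The $\pi$ which contribute to the $\lambda$-eigenspace have $m(\pi)=1$ and agree outside the finite places in $S$. At each of those places their components lie in one packet, which has at most four elements. If $\pi_\infty$ has highest weight $(n_1,n_2,n_3)$ at a real place, the parameter of $\Pi_\lambda$ above that place is $\bigoplus_i(z/\bar z)^{n_i+2-i}$.
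\end{itemize}
Conversely, every $\Pi$ satisfying {\rm(P)} is of the form $\Pi_\lambda$ for some level $K$ and some $k$.
\end{thm}

Let $\Sigma_k$ be the set of cuspidal eigensystems $\lambda$ of $M_k$ such that the conductor of $\Pi_\lambda$ divides $\mathfrak f$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] $|\Sigma_k|\ll k^{6d}$.
\item[(ii)] The eigenspace of any $\lambda\in\Sigma_k$ has dimension $\ll k^{3d}$.
\item[(iii)] For $\lambda\in\Sigma_k$, the numbers $(\Nm w)^{k+1}\lambda(t_{w,i})$ are algebraic integers.
\item[(iv)] $\Sigma_k$ is stable under $\Gal(\Qb/\Q)$.
\end{itemize}
\end{lemma}

\begin{pf}
Evaluation at the $g_j$ embeds the $U(\R)$-module $M_k\otimes\C$ in $(P_k\otimes\C)^h$. The latter has $h\sum_{V\in\mathcal V_k}\dim V\ll k^{6d}$ irreducible summands. Each eigenspace is a submodule, whence (i).

By Bernstein's uniform admissibility theorem \cite{bernstein}, $\dim\pi_v^{K_v}$ is bounded in terms of $K_v$ alone. It equals $1$ for $v\notin S$. So (ii) follows from Theorem \ref{rogawski} (ii), \eqref{decomp} and \eqref{weyl}.

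For (iii), consider the lattice of those $\phi\in M_k$ such that $g^{-1}\phi(g)\in P_{k,\Z}\otimes\widehat\Z$ for all $g$. Let $\ell$ be the prime below $w$. The operator $\Nm w\cdot t_{w,i}$ sends $\phi$ to an integral combination of functions $g\mapsto\phi(gb)$, where $b\in U(\Q_\ell)$ and $\ell b^{-1}$ is an integral matrix. Such a $b$ maps $P_{k,\Z}\otimes\widehat\Z$ into $\ell^{-k}P_{k,\Z}\otimes\widehat\Z$. As $\ell$ divides $\Nm w$, the operator $(\Nm w)^{k+1}t_{w,i}$ preserves the lattice.

Finally, let $\sigma\in\mathrm{Aut}(\C)$ and $\lambda\in\Sigma_k$. Then $\sigma\circ\lambda$ is an eigensystem of the $\Q$-vector space $M_k$. By Clozel \cite[Thm.~3.13]{clozel}, the $\sigma$-conjugate of the finite part of $\Pi_\lambda$ is the finite part of a cuspidal automorphic representation. That representation has the same conductor. Its Satake parameters are the $\sigma(\alpha_w(\Pi_\lambda))$, since the Satake isomorphism for $\GL_3$ is defined over $\Q$. This proves (iv).
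\end{pf}

\subsection{Reduction of Theorem A to the two counts}\label{twocounts}
For a given level $K$, let $\cX_k$ be the set of points $x$ of $\cX$ such that $\lambda_x$ is an eigensystem of $M_k$. As $\rho_x$ is irreducible, Theorem \ref{rogawski} shows that these points are modular, and $x\mapsto\lambda_x$ embeds $\cX_k$ in $\Sigma_k$. Conversely, any modular point $x_0$ lies in $\cX_k$ for some level $K$ and all large $k$. This gives their meaning to Theorems B and C.

Let us deduce Theorem A from them. Let $W$ be the Zariski-closure of the modular points, $Y$ an irreducible component of $W$, and $Y'$ the union of the other components. Then $Y'$ is a closed analytic subset different from $W$ (see \cite{conrad}), so some modular point $x_0$ lies outside $Y'$. Choose an analytic function $f$ on $\cX$ which vanishes on $Y'$ and not at $x_0$, and a level in which $x_0$ appears. The modular points at which $f$ is nonzero all lie on $Y$. Hence $|Y\cap\cX_k|\gg k^{6d}$ by Theorem B, and $\dim Y\ge 6d$ by Theorem C.

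If $\rhob$ is unobstructed, $\cX$ is irreducible of dimension $6d$ by Proposition \ref{unobs}. If moreover $W$ is non-empty, it follows that $W=\cX$. \hfill$\Box$

\ps
From now on the level $K$ is fixed.

\section{Congruences between polynomial forms}

\subsection{The integral structure at $p$}\label{integral}
Let $\cP=\OO[U]$ be the coordinate ring of $U$ over $\OO$. Since $E/F$ is unramified above $p$, the group $U_{\Z_p}$ is a Weil restriction of reductive group schemes, hence is smooth with geometrically connected fibers. So $\cP$ is torsion free and $\cP/p$ is a domain of dimension $9d$. Set
$$L=\{\psi:U(\Q)\backslash U(\AAA_f)\to\cP,\ \ \psi(g\kappa)=\kappa_p^{-1}\psi(g)\ \ \forall\kappa\in K\}.$$
Let $L_k\subset L$ consist of the functions with values in $P_k\otimes\Q_q$. Then $L=\bigcup_kL_k$ is a ring under pointwise multiplication, and $L_kL_{k'}\subset L_{k+k'}$. The formula $\psi(g)=g_p^{-1}\phi(g)$ identifies $L_k$ with an $\OO$-lattice in $M_k\otimes\Q_q$. Any $t\in\HH$ acts on $L$ by a finite sum
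\begin{equation}\label{hecke}
(t\psi)(g)=\sum_ic_i\,\psi(gb_i),
\end{equation}
where $c_i\in\OO$ and $b_i\in U(\AAA_f)$ has trivial component at $p$.

Let $\cB$ be the ring of $\OO$-linear endomorphisms of $L$ which preserve every $L_k$. It is $p$-adically complete, so it is the unit ball of a Banach algebra $\cB[1/p]$. Let $\cA\subset\cB[1/p]$ be the closure of the image of $\HH[1/p]$. By continuity, any $u\in\cA$ acts on the eigenspace of an eigensystem $\lambda$ of $M_k$ by a scalar $\lambda(u)$. This scalar is integral when $u\in\cB$.

\begin{lemma}\label{idem}
There are an idempotent $e\in\cA\cap\cB$ and an integer $\nu\geq1$ such that:
\begin{itemize}
\item[(i)] $ez_j^\nu\in p\cB$ for $j=1,\dots,s$;
\item[(ii)] an eigensystem $\lambda$ of $M_k$ has $\lambda(e)=1$ if and only if $\lambda=\lambda_x$ for some $x\in\cX_k$.
\end{itemize}
In particular, the coordinates of the points of $\bigcup_k\cX_k$ have absolute value at most $|p|^{1/\nu}$.
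\end{lemma}

\begin{pf}
The group $U(\Z_p)$ acts on $\cP/p$ through $U(\F_p)$. So, modulo $p$, the elements of $L$ are functions on the finite set $U(\Q)\backslash U(\AAA_f)/K'$, where $K'$ is the kernel of $K\to U(\F_p)$. By \eqref{hecke}, an element of $\HH$ which kills the $\F_q$-valued functions on this set maps $L$ into $pL$. Hence the image of $\HH$ in $\cB/p$ is a finite ring.

Choose $t\in\HH$ mapping to the idempotent of its local factor at $\gm$ (to $0$ if there is no such factor). Then $t^{p^n}$ converges in $\cB$ to an idempotent $e\equiv t \bmod p\cB$. The maximal ideal of a finite local ring is nilpotent, which gives (i).

By construction, $\lambda(e)=1$ if and only if $\lambda(\gm)$ lies in the maximal ideal of $\Zpb$. This holds for $\lambda=\lambda_x$. Conversely, if it holds, the theorems of Cebotarev and Brauer--Nesbitt show that $\rho_\lambda$ has reduction $\rhob$. Then $\rho_\lambda$ is irreducible, hence equal to $\rho_{\Pi_\lambda}$, and it defines a point $x\in\cX_k$ with $\lambda_x=\lambda$. The last assertion follows by applying $\lambda_x$ to (i).
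\end{pf}

\subsection{Hasse invariants}
The next lemma provides many forms which are constant modulo $p$.

\begin{lemma}\label{hasse}
There are $\theta_1,\dots,\theta_{9d}\in L$ whose reductions modulo $p$ are constant functions, with values in $\cP/p$ that are algebraically independent over $\F_q$.
\end{lemma}

\begin{pf}
The domain $\cP/p$ is integral over its ring of invariants under the finite group $U(\F_p)$. So we may choose $Q_1,\dots,Q_{9d}\in\cP$ whose reductions are invariant and algebraically independent. The groups $\Gamma_j=K\cap g_j^{-1}U(\Q)g_j$ are finite, and evaluation at the $g_j$ identifies $L$ with $\prod_j\cP^{\Gamma_j}$. Let $n$ be a common multiple of their orders, and define $\theta_i$ by
$$\theta_i(g_j)=\prod_{\gamma\in\Gamma_j}(\gamma_pQ_i)^{n/|\Gamma_j|}.$$
Every value of $\theta_i$ is then congruent to $Q_i^n$ modulo $p$.
\end{pf}

\begin{prop}\label{rank}
A nonzero element $u\in\cA$ has rank $\gg k^{9d}$ on $M_k\otimes\Q_q$.
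\end{prop}

\begin{pf}
Multiplying by a power of $p$, we may assume that $u\in\cB$ and $u\notin p\cB$. There are then $\psi\in L$ and $g\in U(\AAA_f)$ such that $(u\psi)(g)$ is nonzero in $\cP/p$. Choose $n\ge0$ and $t\in\HH$ with $u-p^{-n}t\in p\cB$.

Let $\theta$ be a monomial in $\theta_1^{p^n},\dots,\theta_{9d}^{p^n}$. It is constant modulo $p^{n+1}$. So \eqref{hecke} gives $t(\theta\psi)\equiv\theta\,t(\psi)\bmod p^{n+1}L$, and therefore
$$u(\theta\psi)\equiv\theta\,u(\psi)\mod pL.$$
Evaluate at $g$. As $\cP/p$ is a domain, Lemma \ref{hasse} shows that the elements $u(\theta\psi)$, for distinct monomials $\theta$, are linearly independent modulo $p$. Hence they are linearly independent over $\Q_q$. For a small fixed $\eta>0$ and large $k$, we have $\theta\psi\in L_k$ for all monomials of degree at most $\eta k$, and there are $\gg k^{9d}$ of those.
\end{pf}

\subsection{Proof of Theorem B}
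Write the given function as a power series $f=\sum_If_IX^I$ converging on the open unit polydisc. By Lemma \ref{idem} (i), the norm of $ez^I$ is $O(|p|^{|I|/\nu})$. So the series
$$u=\sum_If_I\,e\,z^I$$
converges in $\cA$. By Lemma \ref{idem} (ii) we have $\lambda_x(u)=f(x)$ for $x\in\cX_k$, and $\lambda(u)=0$ for every other eigensystem of $M_k$. In particular $u\ne0$, as $f(x_0)\neq0$.

The rank of $u$ on $M_k\otimes\Q_q$ is thus the sum of the dimensions of the $\lambda_x$-eigenspaces, over the $x\in\cX_k$ with $f(x)\ne0$. This rank is $\gg k^{9d}$ by Proposition \ref{rank}, and each term is $\ll k^{3d}$ by Lemma \ref{basic} (ii). So there are $\gg k^{6d}$ terms. \hfill$\Box$

\section{The linear independence of eigensystems}

\subsection{The setting}\label{schur}
Let $\mu=(\mu_w)_{w\notin S}$ be a family of partitions with at most three parts, almost all empty. Put $\Nm\mu=\prod_w(\Nm w)^{|\mu_w|}$. The Schur polynomial $s_{\mu_w}$ in three variables is an integral polynomial, of degree at most $|\mu_w|$, in the elementary symmetric functions. Substituting the $t_{w,i}$ for these and multiplying over $w$, we obtain $a_\mu\in\HH_\Z$ such that
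$$\lambda(a_\mu)=\prod_ws_{\mu_w}(\alpha_w(\Pi_\lambda))\qquad(\lambda\in\Sigma_k).$$
The entries of $\alpha_w(\Pi_\lambda)$ have modulus at most $(\Nm w)^{1/2}$ \cite{js}, so the factor at $w$ has modulus at most $(3(\Nm w)^{1/2})^{|\mu_w|}$. Together with Lemma \ref{basic} (iii), this gives
\begin{equation}\label{height}
|\lambda(a_\mu)|\le(\Nm\mu)^3,\qquad(\Nm\mu)^{k+1}\lambda(a_\mu)\ \text{ is an algebraic integer.}
\end{equation}

Let $\lambda,\lambda'\in\Sigma_k$ correspond to $\Pi,\Pi'$. By unitarity and Cauchy's identity, the Rankin--Selberg $L$-function without its factors at $S$ and at infinity is
\begin{equation}\label{cauchy}
L^S(s,\Pi\times\Pi'^\vee)=\sum_\mu\lambda(a_\mu)\overline{\lambda'(a_\mu)}\,(\Nm\mu)^{-s}
\end{equation}
for large $\mathrm{Re}\,s$. Suppose $\lambda\ne\lambda'$. Then $\Pi'$ is not a twist of $\Pi$ by any $|\det|^{i\tau}$, $\tau\in\R$, since conjugate self-duality of the central characters would force $\tau=0$. The following facts therefore hold \cite{js,jpss,mw,gs,bh}; see also \cite[\S1]{brumley}.
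\begin{itemize}
\item[(a)] The complete $L$-function $\Lambda=L_\infty L_{\rm fin}$ is entire and bounded in vertical strips. It satisfies
$$\Lambda(s,\Pi\times\Pi'^\vee)=\varepsilon\,\mathfrak q^{1/2-s}\Lambda(1-s,\Pi^\vee\times\Pi'),$$
where $|\varepsilon|=1$ and $\mathfrak q$ is a positive integer bounded in terms of $E$ and $\mathfrak f$.
\item[(b)] On either side, the factor at a finite place $w$ is a product of at most nine terms $(1-\beta(\Nm w)^{-s})^{-1}$ with $|\beta|\le\Nm w$.
\item[(c)] On both sides $L_\infty(s)$ is the same product of $9d$ terms $2(2\pi)^{-s-n}\Gamma(s+n)$, with integers $0\le n\le2k+2$. (The range of $n$ comes from Theorem \ref{rogawski} (ii).)
\end{itemize}

\begin{lemma}\label{convex}
If $\lambda\neq\lambda'$, the function \eqref{cauchy} is entire, with polynomial growth in vertical strips. On the line $\mathrm{Re}\,s=-3/2$ it is $\ll(k+|s|)^{36d}$, uniformly in $\lambda$ and $\lambda'$.
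\end{lemma}

\begin{pf}
The inverses of the local factors are entire, so $L^S$ is entire, and of finite order in vertical strips by (a). Let $\mathrm{Re}\,s=-3/2$. The functional equation reads
$$L^S(s,\Pi\times\Pi'^\vee)=\varepsilon\,\mathfrak q^{1/2-s}\,\frac{L_\infty(1-s)}{L_\infty(s)}\,L_{\rm fin}(1-s,\Pi^\vee\times\Pi')\prod_{w\in S}L_w(s,\Pi\times\Pi'^\vee)^{-1}.$$
By (b), the last product is bounded and $|L_{\rm fin}(1-s,\Pi^\vee\times\Pi')|\le\zeta_E(3/2)^9$. Since $1-s$ is the complex conjugate of $s+4$,
$$\left|\frac{\Gamma(1-s+n)}{\Gamma(s+n)}\right|=\prod_{j=0}^3|s+n+j|\ll(k+|s|)^4.$$
This proves the estimate. The same computation gives a polynomial bound on every line $\mathrm{Re}\,s=-3/2-j$ with $j\in\Z_{\geq 0}$, and the Phragm\'en--Lindel\"of principle gives the growth in strips.
\end{pf}

\subsection{A Sturm bound}
We can now state Theorem D precisely.

\begin{thm}\label{sturm}
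There is a constant $C$ such that, for large $k$, the matrix $(\lambda(a_\mu))$ with rows indexed by the $\mu$ such that $\Nm\mu\le Ck^{30d}$, and columns indexed by $\lambda\in\Sigma_k$, has rank $|\Sigma_k|$.
\end{thm}

\begin{pf}
Fix a place $w_0\notin S$. Fix also a smooth function $\Phi\ge0$ supported in $[1/2,2]$ with $\Phi(1)=1$. Its Mellin transform $\widehat\Phi$ is entire and decreases rapidly in vertical strips. Let $T=(\Nm w_0)^{3j}$ be the least power of $(\Nm w_0)^3$ exceeding $k^{30d}$. It suffices to show that the matrix
$$H_{\lambda,\lambda'}=\sum_\mu\lambda(a_\mu)\overline{\lambda'(a_\mu)}\,\Phi(\Nm\mu/T)\qquad(\lambda,\lambda'\in\Sigma_k)$$
is invertible.

On the diagonal all terms are nonnegative. Take $\mu$ equal to $(j,j,j)$ at $w_0$ and empty elsewhere. Then $\Nm\mu=T$, and $\lambda(a_\mu)$ is a value of the unitary central character of $\Pi_\lambda$. Hence $H_{\lambda,\lambda}\ge1$.

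Off the diagonal, Mellin inversion and Lemma \ref{convex} give
$$H_{\lambda,\lambda'}=\frac1{2\pi i}\int_{\mathrm{Re}\,s=-3/2}L^S(s,\Pi\times\Pi'^\vee)\,\widehat\Phi(s)\,T^s\,ds\ \ll\ k^{36d}\,T^{-3/2}\ \le\ k^{-9d}.$$
A row has $\ll k^{6d}$ entries by Lemma \ref{basic} (i). So the matrix is strictly diagonally dominant for large $k$, hence invertible.
\end{pf}

\section{End of the proof of Theorem A and complements}

\subsection{Hecke eigenvalues along a subspace}
Let $Y\subset\cX$ be a closed analytic subspace of dimension at most $\delta$, and set $\Omega=Y\cap\bigcup_k\cX_k$. Choose $\varpi\in\Zpb$ with $\varpi^{2\nu}=p$, where $\nu$ is as in Lemma \ref{idem}.

\begin{lemma}\label{hilbert}
There is a constant $C_Y$ with the following property. For every $m\ge1$ there are functions $b_1,\dots,b_r:\Omega\to\Zpb$, with $r\le C_Ym^\delta$, such that for every $t\in\HH$ the function $x\mapsto\lambda_x(t)$ on $\Omega$ is congruent modulo $\varpi^m$ to a $\Zpb$-linear combination of $b_1,\dots,b_r$.
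\end{lemma}

\begin{pf}
Put $\OO'=\OO[\varpi]$ and $y_j=X_j/\varpi$. Let $B$ be the image of $\OO'\langle y_1,\dots,y_s\rangle$ in the affinoid algebra of $Y\cap\{|y_j|\le1\ \forall j\}$ over $\OO'[1/p]$. It is a flat formal model of this affinoid, so the finitely generated $\F_q$-algebra $B/\varpi$ has dimension at most $\delta$. Let $I=(y_1,\dots,y_s)\subset B$. By the Hilbert--Samuel theorem, $\dim_{\F_q}B/(\varpi,I^m)\le C_Ym^\delta$ for some constant $C_Y$. By Nakayama's lemma, the finite $\OO'$-module $B/I^m$ is then generated by elements $b_1,\dots,b_r\in B$ with $r\le C_Ym^\delta$.

By Lemma \ref{idem}, every $x\in\Omega$ has $|y_j(x)|\le|\varpi|$. So evaluation at $x$ is a homomorphism $B\to\Zpb$ which sends $I^m$ into $\varpi^m\Zpb$. Finally, the image in $R$ of any $t\in\HH$ lifts to $\OO[[X_1,\dots,X_s]]\subset\OO'\langle y_1,\dots,y_s\rangle$. This gives an element of $B$ whose value at each $x\in\Omega$ is $\lambda_x(t)$. Expressing it modulo $I^m$ in terms of the $b_i$ proves the lemma.
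\end{pf}

\subsection{Proof of Theorem C}
We keep this notation, with $\delta=6d-1$. Set $n=|\Sigma_k|$ and $N=|Y\cap\cX_k|$. By Theorem \ref{sturm}, for large $k$ there are $\mu_1,\dots,\mu_n$ of norm at most $Ck^{30d}$ such that
$$\Delta=\det\bigl((\Nm\mu_i)^{k+1}\lambda(a_{\mu_i})\bigr)_{1\le i\le n,\ \lambda\in\Sigma_k}$$
is nonzero. The entries are algebraic integers by \eqref{height}, and $\Gal(\Qb/\Q)$ permutes the columns by Lemma \ref{basic} (iv). So $\Delta^2$ is a nonzero rational integer. By \eqref{height} again, and since $n\ll k^{6d}$,
\begin{equation}\label{arch}
\log|\Delta^2|\le2\log n!+2n(k+4)\log(Ck^{30d})\ll k^{6d+1}\log k.
\end{equation}

Now view the entries in $\Zpb$. Let $m\geq 1$, and let $r$ be as in Lemma \ref{hilbert}. Apply that lemma to the $n$ operators $(\Nm\mu_i)^{k+1}a_{\mu_i}$. It shows that each of the $N$ columns indexed by $Y\cap\cX_k$ can be written $v+\varpi^mv'$, where $v$ and $v'$ are integral and $v$ lies in a fixed subspace of $\Qpb^{\,n}$ of dimension at most $r$. Expand $\Delta$ multilinearly in these $N$ columns. A term containing more than $r$ of the vectors $v$ vanishes. So if $N>r$, then $\varpi^{m(N-r)}$ divides $\Delta$, and the $p$-adic valuation of the integer $\Delta^2$ is at least $m(N-r)/\nu$.

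Comparing with \eqref{arch}, we get in all cases
$$N\ \ll\ m^{6d-1}+\frac{k^{6d+1}\log k}{m},$$
with a constant independent of $m$. For $m=\lceil k^{1+\frac1{6d}}\rceil$ both terms are $\ll k^{6d-\frac1{6d}}\log k$. This proves Theorem C, and with it Theorem A. \hfill$\Box$

\subsection{Other settings}
It is observed in \cite{fern} that the dimension bound also holds for a reducible semisimple $\rhob$, when $\cX$ is taken to be the space of pseudocharacters of type $\U(3)$ lifting $\rhob$. Our proof covers this case as well. The ring $R$ is still noetherian and topologically generated by the image of $\HH$, and the reducible locus is closed analytic in $\cX$ \cite{chdet}. Modular points lie outside this locus, as $\rho_\Pi$ is irreducible \cite{br}. Define $\cX_k$ to be the set of \emph{modular} points occurring in $M_k$. In Lemma \ref{idem} (ii), the eigensystems with $\lambda(e)=1$ now also include those of reducible points of $\cX$. So in the proof of Theorem B we first multiply $f$ by a function which vanishes on the reducible locus and not at $x_0$. Nothing else changes.

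The rank three was needed only for Theorem \ref{rogawski} and for explicit formulas and exponents. For a definite unitary group in $n$ variables, the numbers $9d$, $3d$ and $6d$ become the dimension of the group, its number of positive roots, and their difference $d\,n(n+1)/2$. We have kept to $n=3$, where the automorphic input is classical and holds for every CM field and every level.

\end{document}
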